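# A minimax optimal goodness-of-fit test for tree-structured Bayesian networks without balance conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

We test whether $d$-dimensional observations follow a given Bayesian network $Q$, against alternatives on the same graph at Hellinger distance at least $\varepsilon$. If $Q$ is balanced, meaning that none of its local configurations is too rare, order $\sqrt d/\varepsilon^2$ observations are known to suffice. Without this condition, the published bounds are at least linear in $d$, even for trees. We show that the condition cannot be dropped, and we find the exact cost of dropping it on trees: for binary variables, the minimax sample size is of order
$$\sqrt{d\log\log d}\,/\varepsilon^2 .$$
Our test compares each observed variable with artificial copies generated under the null hypothesis. For every fixed alphabet and treewidth, it needs $\sqrt d\,(\log d)^{O(1)}/\varepsilon^2$ observations. For time-inhomogeneous Markov chains, no logarithmic factor is needed.

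## 1 Introduction

A joint distribution of many variables becomes statistically tractable only when it has some structure, and such structure is often described by a graph. The law of ${\bf X}=(X_1,\ldots,X_d)$ is a Bayesian network on a directed acyclic graph if it is the product of the conditional laws of the variables given their parents. In the basic case the graph is a rooted tree. Given a known network $Q$ and $n$ independent observations from an unknown network $P$ on the same graph, we want to test
$$H_0:P=Q\qquad\text{against}\qquad H_1:H(P,Q)\ge\varepsilon ,$$
where $H^2(P,Q)=1-\sum_{\bf x}\sqrt{P({\bf x})Q({\bf x})}$. Since $d_{TV}\le\sqrt2H$, upper bounds for this problem also apply to total variation.

Several tests are available. Paninski (2008) and Acharya et al. (2015) showed that an unstructured distribution on $N$ points can be tested in total variation with order $\sqrt N/\varepsilon^2$ observations. However, $N$ is exponential in $d$ here. For independent coordinates, order $\sqrt d/\varepsilon^2$ is necessary and sufficient (Daskalakis and Pan, 2017; Canonne et al., 2020; Bhattacharyya et al., 2021). Canonne et al. (2020) extended this rate to binary networks on any known graph of bounded in-degree. But they assumed that $Q$ is *balanced*: every conditional probability, and the probability of every configuration of the parents of a vertex, must exceed a threshold. This excludes very rare events and nearly deterministic relations.

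Daskalakis and Pan (2017) avoided this assumption through a subadditivity inequality for $H^2$. However, their test uses order $d/\varepsilon^2$ observations up to logarithms, which is enough to learn the whole network. The bounds for forest Ising models (Daskalakis et al., 2019) and for networks with unknown graph (Canonne and Yang, 2024) are also at least linear in $d$. To our knowledge, it has remained open whether balance is needed for the rate $\sqrt d/\varepsilon^2$, and no sublinear bound without it has been published even for trees.

We answer this question using a $\chi^2$-type statistic, which we write in the data augmentation form of Banerjee and Ghosh (2024). To test spherical symmetry, they keep the length of each observation, redraw its direction under $H_0$, and compare the two versions by a $U$-statistic whose kernel changes sign when they are swapped. The unknown law of the length then has no effect on the null mean. In our setting, the role of the length is played by a *context*, which records the values at a few ancestors of a vertex. The main difficulty is to choose these contexts. Our contributions are as follows.

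- In Section 2, we construct the statistic, give conditions under which it detects a departure from $H_0$ (Lemmas 2.1 and 2.2), and build contexts that take only $O(\log\log d)$ values for binary variables.

- In Section 3, we show that the resulting test needs $O(\sqrt{d\log\log d}/\varepsilon^2)$ observations for every binary network on a tree (Theorem 3.1), and that no test does better in the worst case (Theorem 3.2). We also treat larger alphabets, bounded treewidth (Corollary 3.1) and Markov chains (Theorem 3.3).

Section 4 states what remains open. All proofs are in the Appendix. We write $c,C$ for positive absolute constants that may change from line to line, and we assume $d\ge16$ and $0<\varepsilon\le1$.

## 2 The proposed methodology

### 2.1 A statistic based on data augmentation

An *item* $e$ is a pair of finite-valued functions of ${\bf X}$, a response $Y_e$ and a context $Z_e$. Let $p_e(z)$ and $q_e(z)$ be the probabilities of $\{Z_e=z\}$ under $P$ and $Q$, and let $P_e(y|z)$ and $Q_e(y|z)$ be the conditional laws of $Y_e$. In our applications these are given by transition matrices, so they are defined for every $z$. A triple $(e,z,y)$ is a *cell*.

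An ordered family of items is *sequential* if, under both $P$ and $Q$, each $Y_e$ is conditionally independent of all earlier responses and contexts given $Z_e$.

Consider a sequential family with $K$ cells, and let $(Y_{ie},Z_{ie})$ be the value of item $e$ at the $i$-th observation. We augment the data with copies $Y'_{ie}\sim Q_e(\cdot|Z_{ie})$, drawn independently. (Such conditional redrawing also underlies the conditional randomization test of Candès et al., 2018.) Put
$$a_{ezy}=\frac1{n\,q_e(z)Q_e(y|z)+K^{-1/2}},\qquad \kappa_{ez}(y,y')=a_{ezy}\,{\rm I}[y=y'],$$
$$g_{ez}\big((y_1,y_1'),(y_2,y_2')\big)=\kappa_{ez}(y_1,y_2)+\kappa_{ez}(y_1',y_2')-\kappa_{ez}(y_1,y_2')-\kappa_{ez}(y_1',y_2).$$
This is the swap kernel of Banerjee and Ghosh (2024), with $\chi^2$-type weights in the manner of Acharya et al. (2015) and Daskalakis et al. (2018). With $N_{ez}=\#\{i:Z_{ie}=z\}$, define
$$T=\sum_{e,z}\ \sum_{i<j:\,Z_{ie}=Z_{je}=z}g_{ez}\big((Y_{ie},Y'_{ie}),(Y_{je},Y'_{je})\big),\qquad V=\sum_{e,z,y}\binom{N_{ez}}2a_{ezy}^2\,Q_e(y|z)^2 .$$
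The *$\gamma$-test* of the family rejects $H_0$ if $T>2\sqrt{K/\gamma}$ or $V>K/\gamma$. Its power depends on
$$D=\sum_{e,z,y}\binom{N_{ez}}2a_{ezy}\{P_e(y|z)-Q_e(y|z)\}^2 .$$

**Lemma 2.1.** *Let $0<\gamma<1$. The $\gamma$-test of a sequential family has level $\gamma$. There is an absolute constant $C_1$ such that, under $P$,*
$$\mathbb P\{D\ge C_1\sqrt K/\gamma^2\text{ and the $\gamma$-test accepts}\}\le\gamma .$$

A context contributes little to $D$ if it is much rarer under $P$ than under $Q$. We therefore call a cell *visible* if
$$p_e(z)\max\{P_e(y|z),Q_e(y|z)\}\ge\tfrac14\,q_e(z)Q_e(y|z),$$
and we put
$$s_e(z)=\sum_{y:\,(e,z,y)\text{ visible}}\Big(\sqrt{P_e(y|z)}-\sqrt{Q_e(y|z)}\Big)^2 .$$
If $p_e(z)\ge q_e(z)/4$, then $(e,z,y)$ is visible for every $y$. The next lemma turns visible discrepancies into a lower bound on $D$, for several families at once.

**Lemma 2.2.** *Consider families $f$ with $K_f$ cells, weights $w_f\ge1$ and quantities $D_f$ as above. For each item $e$ of each family $f$, let $S_e$ be a function of ${\bf X}$ with $0\le S_e\le w_fs_e(Z_e)$. Put $S=\sum_eS_e$, $\tilde S=\sum_e\mathbb E_P[S_e|Z_e]$ and $\sigma=\mathbb E_PS$. Suppose that*
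$$\sum_fw_f\sqrt{K_f}\le R,\qquad \mathbb E_PS^2\le2\sigma,\qquad \mathbb E_P\tilde S^2\le R\sigma .$$
*If $n\ge2$ and $n\sigma\ge2R$, then $\mathbb P\{\sum_fw_fD_f<n\sigma/80\}\le CR/(n\sigma)$.*

### 2.2 Construction of the contexts

Let the graph be a rooted tree, and let each variable take at most $k\ge2$ values. Forests are included, since their components can be joined by edges that carry no dependence. By inserting deterministic copies of variables and adding a new root, we may assume that the root is constant and that every vertex has at most two children. This at most doubles $d$ and changes no distance.

The obvious context for $X_v$ is the value at its parent, but this choice can fail. A single rare event high in the tree may account for most of the $Q$-probability of a great many contexts. An alternative can suppress that event at almost no cost, and those contexts then become invisible. A context must therefore also indicate how far up a rare value originated. It is enough to do this on a doubly exponential scale. For this we use the critical vertices of Gazit et al. (1988).

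**Lemma 2.3.** *There are integers $1=L_0<\cdots<L_J$ and vertex sets $A_0\supseteq\cdots\supseteq A_J$, where $A_0$ contains all vertices and $A_J$ only the root, with the following properties. Here $u_j$ denotes the nearest ancestor of $u$ in $A_j$, a vertex being counted as its own ancestor.*

*(a) $J\le C\log\log d$, $L_{J-1}\le d$, and $\log_2L_j\ge(9/8)^{j-2}$ for $j\ge1$. Some index $j_*$ satisfies $\sqrt d/2\le L_{j_*}\le\sqrt d$.*

*(b) $|A_j|\le1+2d/L_j$, and for each $a\in A_j$ at most $2L_j$ vertices $u$ have $u_j=a$.*

*(c) For each $a\in A_{j+1}$, at most $b_j$ vertices $v\in A_j\setminus A_{j+1}$ have $v_{j+1}=a$, where $b_j=4L_{j+1}/L_j\le8L_j^{1/8}$.*

Let $x_v^*$ be a most probable value of $X_v$ under $Q$. The context at a vertex $u$ is
$$Z(u)=(X_{u_0},X_{u_1},\ldots,X_{u_r}),\qquad r=r(u)=\min\{j:X_{u_j}=x^*_{u_j}\}.$$
The minimum exists because the root is constant. The number of possible values of $Z(u)$ is at most
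$$\Lambda=\sum_{r=0}^J(k-1)^r .$$
We have $k\le\Lambda\le k^J$, and $\Lambda=J+1$ for binary variables.

### 2.3 The test

The *edge family* consists of the items $(X_v,Z(u))$, where $v$ is a non-root vertex and $u$ is its parent. They are ordered by the depth of $v$.

For $0\le j<J$ and each $a\in A_{j+1}$, number the vertices in Lemma 2.3(c) as $1,2,\ldots$. The *family $(j,l)$*, for $l\le b_j$, consists of the items $(X_v,Z(v_{j+1}))$ with $v\in A_j\setminus A_{j+1}$ numbered $l$. They are ordered by the depth of $v_{j+1}$. Empty families are ignored.

We call $u$ the *source* of an item $(X_v,Z(u))$. All these families are sequential, by the Markov property. Indeed, in the edge family no earlier item involves the subtree of $v$. In the family $(j,l)$ no earlier item involves a vertex strictly below the current source.

> **Testing algorithm (level $\alpha$)**
>
> A. For each $v$, let $N_v$ be the number of observations with $X_v=x_v^*$, and let $q_v=Q(X_v=x^*_v)$. Reject if $N_v\le nq_v-\sqrt{2nq_v\log(2d/\alpha)}$ for some $v$.
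>
> B. Reject if the $(\alpha/4)$-test of the edge family rejects.
>
> C. Reject if, for some $(j,l)$, the $\gamma_j$-test of the family $(j,l)$ rejects, where $\gamma_j=\alpha/(2^{j+3}b_j)$.

By the Chernoff bound and Lemma 2.1, the three steps have levels $\alpha/2$, $\alpha/4$ and $\alpha/4$. So the test has level $\alpha$ for every $n$. It runs in time polynomial in $n$, $d$ and $\Lambda$, and it does not use $\varepsilon$.

## 3 Minimax properties of the test

### 3.1 Power against arbitrary alternatives on the tree

**Theorem 3.1.** *For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ with the following property. Let $P$ and $Q$ be any Bayesian networks on the same tree, with $H(P,Q)\ge\varepsilon$. If $n\ge C_\alpha\sqrt{dk\Lambda}/\varepsilon^2$, the proposed test has power at least $1-\alpha$. In particular, order $\sqrt{d\log\log d}/\varepsilon^2$ observations suffice for binary variables.*

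Suppose now that the moral graph of a network has treewidth $w$. Given a junction tree of width $w$ with at most $d$ bags, the vectors of values on the bags form a network on a tree, with alphabet size $k^{w+1}$. This gives the following result.

**Corollary 3.1.** *For networks whose moral graph has treewidth $w$, there is a level $\alpha$ test with power at least $1-\alpha$ against $H_1$ whenever $n\ge C_\alpha\sqrt d\,(\log d)^{C(w+1)\log k}/\varepsilon^2$.*

### 3.2 Minimax rate optimality

**Theorem 3.2.** *Let $0<\alpha<1/2$. There are $c_\alpha,\varepsilon_0>0$ and $d_0$ such that, for all $d\ge d_0$ and $\varepsilon\le\varepsilon_0$, some binary network $Q$ on a tree with $d$ vertices has the following property. If*
$$n\le c_\alpha\sqrt{d\log\log d}/\varepsilon^2,$$
*then every level $\alpha$ test has power less than $1-\alpha$ at some network $P$ on the same tree with $H(P,Q)\ge\varepsilon$. If $\varepsilon\ge\exp(-\sqrt{\log d})$, the statement also holds with $d_{TV}$ in place of $H$.*

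Theorems 3.1 and 3.2 together determine the minimax sample size for binary networks on trees. They also show that the bound of Canonne et al. (2020) is false without a balance condition, already for in-degree one.

**Remark 1.** The iterated logarithm is a cost of adaptation, comparable to that in Spokoiny (1996). In our construction, a rare value can originate at any of about $\log\log d$ scales. The alternative removes all origins above an unknown scale, and this scale varies from one part of the tree to another.

### 3.3 Time-inhomogeneous Markov chains

The extra factor is caused by branching. Let $X_0,\ldots,X_d$ be a Markov chain with constant $X_0$, arbitrary finite state spaces and time-dependent transition matrices. We use one family, with $Z_t=X_t$ and $Y_t=X_{t+1}$, where all successors of $X_t$ that are impossible under $Q$ are merged into one value.

**Theorem 3.3.** *Suppose that the transition matrices of $Q$ have $K_Q$ positive entries in total, and that $P$ is any Markov chain on the same state spaces with $H(P,Q)\ge\varepsilon$. If $n\ge C_\alpha\sqrt{K_Q}/\varepsilon^2$, the $(\alpha/2)$-test of this family has power at least $1-\alpha$.*

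This order is optimal in the worst case, by the lower bound for independent coordinates cited in Section 1.

## 4 Concluding remarks

We have shown that the rate $\sqrt d/\varepsilon^2$ for testing a Bayesian network does not survive the removal of the balance condition, and that the exact loss for binary networks on trees is $\sqrt{\log\log d}$. Two questions remain. For larger alphabets and for treewidth above one, our bounds differ by a power of $\log d$. For bounded in-degree and unbounded treewidth, the worst-case lower bound of Theorem 3.2 still holds, but we do not know whether $d^{1/2+o(1)}/\varepsilon^2$ observations suffice.

## Appendix A. Proofs of the results stated in Section 2

**Proof of Lemma 2.1.** Let $\mathcal G_e$ be generated by the contexts of the items up to $e$ and by the responses and copies of the items before $e$, for all observations. Let $T_e,V_e,D_e$ be the contributions of item $e$. The last two are $\mathcal G_e$-measurable.

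Fix a value $z$ taken by $N\ge2$ observations, drop the indices $e,z$, and put $\Delta_y=P(y)-Q(y)$. Given $\mathcal G_e$, the $N$ vectors $({\rm I}[Y_i=y]-{\rm I}[Y_i'=y])_y$ are i.i.d. They have mean $\Delta$ and covariance matrix at most ${\rm diag}(P+Q)$, and $g$ is their inner product with weights $a_y$. By the Hoeffding decomposition, the sum of $g$ over pairs has conditional mean $\binom N2\sum_ya_y\Delta_y^2$ and conditional variance at most
$$\binom N2\Big\{\sum_ya_y^2\big(P(y)+Q(y)\big)^2+2(N-1)\sum_ya_y^2\Delta_y^2\big(P(y)+Q(y)\big)\Big\}.\tag{1}$$
Different values of $z$ contribute independently, so $\mathbb E[T_e|\mathcal G_e]=D_e$ and the variances add.

Under $H_0$, a response and its copy are exchangeable given $\mathcal G_e$, and $\Delta=0$. Thus $T$ is a sum of martingale differences and $\mathbb ET^2\le4\mathbb EV$. Since $\mathbb E\binom{N_{ez}}2=\binom n2q_e(z)^2$, we have $\mathbb EV\le K/2$. By Markov's inequality, each rejection event has probability at most $\gamma/2$.

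For general $P$, we use the following bounds in (1):
$$P(y)+Q(y)\le2Q(y)+|\Delta_y|,\qquad a_y\le\sqrt K,$$
$$(N-1)a_yQ(y)\le\sqrt{2V_e},\qquad (N-1)a_y|\Delta_y|\le K^{1/4}\sqrt{2D_e}.$$
They give
$${\rm Var}(T_e|\mathcal G_e)\le C\big\{V_e+(\sqrt K+\sqrt{V_e})D_e+K^{1/4}D_e^{3/2}\big\}.$$
Let $t=C_1\sqrt K/\gamma^2$, write $V_{\le e}$ and $D_{\le e}$ for partial sums, and let $M$ be the martingale with increments
$${\rm I}[V_{\le e}\le K/\gamma]\,\frac{T_e-D_e}{t+D_{\le e}} .$$
Comparison with integrals gives $\sum_eD_e/(t+D_{\le e})^2\le1/t$ and $\sum_eD_e^{3/2}/(t+D_{\le e})^2\le2/\sqrt t$. Hence the final value of $M$ has second moment at most
$$C\Big\{\frac K{\gamma t^2}+\frac{\sqrt{K/\gamma}}t+\frac{K^{1/4}}{\sqrt t}\Big\}\le\frac\gamma{64},$$
if $C_1$ is large. By Doob's inequality, $\max|M|\le1/8$ with probability at least $1-\gamma$.

On this event, if $V\le K/\gamma$, summation by parts gives $|T-D|\le(t+D)/4$. If also $D\ge t$, then $T\ge t/2>2\sqrt{K/\gamma}$, and the test rejects. ∎

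**Proof of Lemma 2.2.** For a cell of the family $f$, write $p=p_e(z)$, $P=P_e(y|z)$, $Q=Q_e(y|z)$ and $\mu=\max(P,Q)$. Call a visible cell *useful* if $np\mu\ge K_f^{-1/2}$, and let $s_e^\circ$ be the part of $s_e$ that comes from useful cells. Since $(\sqrt P-\sqrt Q)^2\le\mu$,
$$\sum_fw_f\sum_{e\in f}\mathbb E_P(s_e-s_e^\circ)(Z_e)\le\frac1n\sum_fw_f\sqrt{K_f}\le\frac\sigma2 .$$
Replace $S_e$ by $\min\{S_e,w_fs_e^\circ(Z_e)\}$. Then $\mathbb E_PS\ge\sigma/2$, and both second moment bounds remain valid.

A useful cell has $a_{ezy}\ge1/(5np\mu)$. Also $(P-Q)^2\ge\mu(\sqrt P-\sqrt Q)^2$. Therefore, if ${\bf X}_1,\ldots,{\bf X}_n$ are the observations,
$$\sum_fw_fD_f\ge\frac1{10n}\sum_{i\ne j}\chi({\bf X}_i,{\bf X}_j),\qquad \chi({\bf x},{\bf x}')=\sum_e\frac{S_e({\bf x})\,{\rm I}[Z_e({\bf x})=Z_e({\bf x}')]}{p_e(Z_e({\bf x}))}.$$
This lower bound has mean at least $n\sigma/40$.

Integrating $\chi$ over its second argument gives $S$, and integrating over its first gives $\tilde S$. Whenever $S_e>0$, we have $1/p_e(Z_e)\le nR$. Thus $\chi({\bf x},{\bf x}')\le nRS({\bf x})$, and $\mathbb E\chi^2\le nR\,\mathbb E_PS^2\le2nR\sigma$. The variance formula for $U$-statistics now gives
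$${\rm Var}\sum_{i\ne j}\chi({\bf X}_i,{\bf X}_j)\le C\{n^3(\mathbb E_PS^2+\mathbb E_P\tilde S^2)+n^2\mathbb E\chi^2\}\le Cn^3R\sigma .$$
Chebyshev's inequality completes the proof. ∎

**Proof of Lemma 2.3.** Starting from $x=0$, iterate $x\mapsto\lfloor9x/8\rfloor+1$ until $2^x>d$. Insert $\lfloor\frac12\log_2d\rfloor$ into this sequence if it is absent, and let the $L_j$ be the corresponding powers of two. This gives (a) and $L_{j+1}\le2L_j^{9/8}$.

Let $\mathcal T_v$ be the subtree rooted at $v$, and put $\phi_j(v)=\lfloor|\mathcal T_v|/L_j\rfloor$. Call $v$ *$j$-critical* if $\phi_j(v)\ge1$ and $\phi_j(v)>\phi_j(v')$ for every child $v'$. Let $A_j$ consist of the root and the $j$-critical vertices. These sets are nested because $L_j$ divides $L_{j+1}$.

Consider a set $\mathcal T_u\setminus\mathcal T_z$ with $z\in\mathcal T_u$. We also allow $\mathcal T_z$ to be empty, with $\phi_j(z)=0$. We claim that this set has at most $2\{\phi_j(u)-\phi_j(z)\}$ $j$-critical vertices.

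The excesses $\phi_j(v)-\sum_{v'}\phi_j(v')$, with the sum over the children of $v$, are non-negative integers. Over this set they add up to $\phi_j(u)-\phi_j(z)$. A $j$-critical vertex has either positive excess or two children with $\phi_j\ge1$. In the tree of vertices of $\mathcal T_u$ with $\phi_j\ge1$, cut at $z$, the number of vertices with two children is one less than the number of leaves. Every leaf other than $z$ has positive excess. This proves the claim, and with it the bound on $|A_j|$.

Now let $u$ be a child of $a\in A_j$. If $\phi_j(u)=0$, take $\mathcal T_z$ empty. Otherwise, descend from $u$ through children with the same value of $\phi_j$ until a $j$-critical vertex $z$ is reached, possibly $z=u$. In either case $|\mathcal T_u\setminus\mathcal T_z|<L_j$, and this set consists exactly of the vertices $v\in\mathcal T_u$ with $v_j=a$. Since $a$ has at most two children, (b) follows.

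If this construction is made at level $j+1$, then $\phi_j(u)-\phi_j(z)\le L_{j+1}/L_j$. The claim then gives (c). ∎

## Appendix B. Proofs of the results stated in Section 3

We need a chain inequality for $H^2$. Bounds of this type are known (Jacod and Shiryaev, 2003, Chapter V; Jayram, 2009). We prove the form that we use.

**Lemma B1.** *Let $P$ and $Q$ be laws of a finite sequence $(X_1,\ldots,X_d)$. Let $h_t$ be the squared Hellinger distance between the two conditional laws of $X_t$ given its predecessors. Then $H^2(P,Q)\le12\,\mathbb E_P\min(1,\sum_th_t)$.*

**Proof.** Denote the expectation by $\omega$. Let $G_t$ be the square root of the likelihood ratio of $Q$ to $P$ for the first $t$ variables. Let $\tau$ be the first $t\ge0$ such that $G_t\ge2$, or $h_1+\cdots+h_{t+1}>1$, or $t=d$. This is a stopping time, and
$$1-\mathbb E_PG_\tau=\mathbb E_P\sum_{t\le\tau}G_{t-1}h_t\le2\omega .$$
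As $\mathbb E_PG_\tau^2\le1$, it follows that $\mathbb E_P(G_\tau-1)^2\le4\omega$. Using $x\le2(x-1)^2$ for $x\ge2$, we obtain
$$H^2=1-\mathbb E_PG_d\le2\omega+\mathbb E_P[G_\tau;\tau<d]\le2\omega+2P\Big(\sum_th_t>1\Big)+8\omega\le12\omega .\qquad∎$$

**Proof of Theorem 3.1.** Put $K=dk\Lambda$, so that $K\ge dk^2$.

Suppose first that $P(X_v=x_v^*)<q_v/2$ for some $v$. Since $q_v\ge1/k$, we have $nq_v\ge C_\alpha\sqrt d$. For large $C_\alpha$, the threshold in step A exceeds $3nq_v/4$. By Chebyshev's inequality, step A then rejects with probability at least $1-8/(nq_v)\ge1-\alpha$. So we may assume that
$$P(X_v=x_v^*)\ge q_v/2\ge1/(2k)\quad\text{for all }v.\tag{2}$$

Give the edge family weight $1$ and the family $(j,l)$ weight $4^{j+3}$. Write $w_e$ for the weight of the family of $e$. Define
$$W=\sum_ew_es_e(Z_e),\qquad S_e=\frac{w_es_e(Z_e)}{\max(1,W)} .$$
Then $S=\min(1,W)$, and so $\mathbb E_PS^2\le\sigma\le1$.

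*Step 1: $H^2(P,Q)\le36\sigma$.* Let $\delta_j=2^{-j-2}$. Say that a realization ${\bf x}$ has a *violation of level $j$* at $v\in A_j\setminus A_{j+1}$ if
$$P(x_v|x_{v_{j+1}})<(1-\delta_j)\,Q(x_v|x_{v_{j+1}}).$$
The $P$-probability of the realized value of $Z(u)$ is
$$P(X_{u_r}=x^*_{u_r})\prod_{j<r}P(x_{u_j}|x_{u_{j+1}}),$$
where factors with $u_j=u_{j+1}$ equal one. The same formula holds for $Q$. By (2) and $\prod_j(1-\delta_j)\ge1/2$, we obtain:

$(*)$ If there is no violation at any of $u_0,\ldots,u_{J-1}$, every item with source $u$ satisfies $p_e(Z_e)\ge q_e(Z_e)/4$.

List the vertices by depth and apply Lemma B1. If there is no violation at all, then $(*)$ applied to the edge family gives $\sum_vh_v\le W$. Hence
$$H^2(P,Q)\le12\{\sigma+P(\text{some violation})\}.$$

If violations occur, choose one of the highest level. By $(*)$, the corresponding item $(X_v,Z(v_{j+1}))$ satisfies $p_e(Z_e)\ge q_e(Z_e)/4$. Order all items by the depth of their sources, and let $W_{\le e}$ be the partial sums of $W$. The event
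$$E_e=\{p_e(Z_e)\ge q_e(Z_e)/4,\ W_{\le e}\le1\}$$
is determined by the variables no deeper than the source of $e$. Given these variables, and on $E_e$, the probability of a violation at $v$ is at most
$$\sum_yQ_e(y|Z_e)\,{\rm I}\big[P_e(y|Z_e)<(1-\delta_j)Q_e(y|Z_e)\big]\le\frac4{\delta_j^2}s_e(Z_e)=w_es_e(Z_e).$$
It follows that
$$P(\text{some violation})\le P(W>1)+\mathbb E_P\sum_ew_es_e(Z_e){\rm I}[W_{\le e}\le1]\le2\sigma .$$

*Step 2: $\mathbb E_P\tilde S^2\le C\sqrt K\sigma$.* For $a\in A_{j_*}$, let $I_a$ be the set of items whose source $u$ satisfies $u_{j_*}=a$. Put $\tilde S_a=\sum_{e\in I_a}\mathbb E_P[S_e|Z_e]$ and $\sigma_a=\mathbb E_P\tilde S_a$.

By Lemma 2.3, $I_a$ has at most $4L_{j_*}$ edge items, at most $2L_{j_*}$ items of levels below $j_*$, and at most $\sum_jb_j\le8Jd^{1/8}$ other items. As $S_e\le1$, we get $\tilde S_a\le C\sqrt d$.

We next bound $\mathbb E_P[\tilde S_a|Z(a)]$. For $e\in I_a$ with source $u$, distinguish two cases.

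- On $\{r(u)\ge j_*\}$, the context $Z(u)$ determines $Z(a)$. These values contribute $\mathbb E_P[S_e{\rm I}[r(u)\ge j_*]\,|\,Z(a)]$. The sum of these contributions over $e$ is at most $1$.
- A value $z$ with $r<j_*$ specifies that $X_{u_r}=x^*_{u_r}$, together with values at some descendants of $u_r$. Since $u_r$ lies in the subtree of $a$, the Markov property and (2) give $P(Z_e=z\,|\,Z(a))\le2k\,p_e(z)$.

Thus $\mathbb E_P[\tilde S_a|Z(a)]\le1+2k\sigma_a$.

Order $A_{j_*}$ by depth. The variable $\tilde S_a$ depends only on $Z(a)$ and the subtree of $a$, while the earlier $\tilde S_{a'}$ involve no vertex of that subtree. So $\tilde S_a$ is conditionally independent of them given $Z(a)$. Therefore
$$\mathbb E_P\tilde S^2\le C\sqrt d\,\sigma+2\sigma\sum_a(1+2k\sigma_a)\le C(\sqrt d+k)\sigma\le C\sqrt K\sigma .$$

*Step 3: conclusion.* The edge family has at most $K$ cells, and the family $(j,l)$ has at most $2K/L_j$. If $\gamma_f$ is the level used for the family $f$, then
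$$\sum_f\frac{w_f\sqrt{K_f}}{\gamma_f^2}\le\frac{C\sqrt K}{\alpha^2}\Big(1+\sum_j16^jb_j^3L_j^{-1/2}\Big)\le\frac{C\sqrt K}{\alpha^2}.\tag{3}$$
The last inequality holds because $b_j^3L_j^{-1/2}\le512L_j^{-1/8}$, which decreases doubly exponentially in $j$. Similarly, $\sum_fw_f\sqrt{K_f}\le C\sqrt K$.

So Lemma 2.2 applies with $R=C\sqrt K$ and $\sigma\ge\varepsilon^2/36$. If $C_\alpha$ is large, then with probability at least $1-\alpha/2$ the sum $\sum_fw_fD_f$ exceeds $C_1$ times the left side of (3). On this event, $D_f\ge C_1\sqrt{K_f}/\gamma_f^2$ for some $f$. By Lemma 2.1, the probability that some family has this property and yet accepts is at most $\sum_f\gamma_f\le\alpha/2$. ∎

**Proof of Theorem 3.2.** We use the second moment method for mixtures (Ingster and Suslina, 2003). Fix $0<\rho\le1$ and $\exp(-\sqrt{\log d})\le\tau\le1/2$. All limits are as $d\to\infty$, uniformly in $\rho$ and $\tau$. Put
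$$m=\lfloor\tfrac13\log_2\log d\rfloor,\qquad B=\lceil16^m/\tau^4\rceil,$$
$$\ell_0=1,\qquad \nu_j=B\ell_j,\qquad \ell_{j+1}=\nu_j\ell_j .$$
Then $\ell_m=B^{2^m-1}=d^{o(1)}$.

*Step 1: the null law.* A *gadget* is a tree with levels $m,m-1,\ldots,0$, in which each vertex of level $j+1$ has $\nu_j$ children of level $j$. The vertices of level $0$ are *gates*, so the subtree of a vertex of level $j$ has $\ell_j$ gates. Each gate $w$ has one further child, a *coin* $\xi_w\in\{-1,1\}$. A gadget has at most $3\ell_m$ vertices.

Take $M=\lfloor d/(3\ell_m)\rfloor=d^{1-o(1)}$ independent gadgets. Pad them with constant variables and join them into a tree with $d$ vertices.

Let $\pi_j=\rho4^j/M$. Under $Q$, a vertex of level $j$ equals $1$ with probability $1/2$ if its parent is $1$, and with probability $\pi_j$ if its parent is $0$. The top vertex equals $1$ with probability $\pi_m$. The coins are fair and independent of everything else.

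For a non-coin vertex $u$, let $\bar x_u\le1/2$ be the conditional mean of $X_u$ given its parent, and put $g_u=(X_u-\bar x_u)/(1-\bar x_u)$. These variables are centered and orthogonal under $Q$, and
$$|g_u|\le1,\qquad \mathbb E_Qg_u^2\le\mathbb E_Q|g_u|=2Q(X_u=1)\le4\rho4^m/M.\tag{4}$$
The density $1+g_u$ doubles $\bar x_u$. The density $1-g_u$ forces $X_u=0$, and we call the resulting law $P_u$.

If $u$ has level $j+1$, a gate below $u$ equals $1$ under $P_u$ with a probability $p_j$ between $\pi_j2^{-j}$ and $\sum_{i\le j}\pi_i2^{-i}$. Thus
$$\rho2^j/M\le p_j\le2\rho2^j/M.\tag{5}$$

*Step 2: the prior.* For $0\le j<m$, put $\theta_j=1/(m2^j\nu_j)$ and $\beta_j=\tau/\sqrt{\ell_j}$. Note that $2\sum_j\theta_j\le4/B<1$. Independently in each gadget, choose a density $L$ with respect to $Q$ as follows.

- With probability $\theta_j$, make a *cut of order $j$*. Choose $u$ uniformly at level $j+1$ and independent fair signs $\eta_w$, and put
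$$L=(1-g_u)\prod_{\text{gates }w\text{ below }u}(1+\eta_w\beta_jX_w\xi_w).$$
- With probability $\theta_j$, choose $u$ uniformly at level $j+1$ and put $L=1+g_u$.
- With the remaining probability, put $L=1$.

Every resulting $P$ is a network on the same tree. The prior mean of $L$ is identically $1$.

*Step 3: the mixture is close to the null.* For two independent draws $L,L'$ in one gadget, let $\Gamma=\mathbb E_Q[LL']-1$. Its prior mean is zero.

Integrating out the coins gives $\Gamma=\Gamma_0+\Gamma_1$. Here $\Gamma_0=\pm\mathbb E_Qg_u^2$ if both draws select the same vertex $u$, and $\Gamma_0=0$ otherwise. The term $\Gamma_1$ vanishes unless both draws are cuts and one selected vertex lies in the subtree of the other. If $u$, of order $j$, lies in the subtree of $u'$, of order $j'\ge j$, then
$$\Gamma_1=\sum_{F\ne\emptyset}(\beta_j\beta_{j'})^{|F|}\Big(\prod_{w\in F}\eta_w\eta_w'\Big)\mathbb E_Q[(1-g_u)(1-g_{u'})X_F].$$
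The sum is over sets $F$ of gates below $u$, and $X_F=\prod_{w\in F}X_w$. The last expectation lies between $0$ and $2P_u(X_F=1)$.

Under $P_u$, the $\nu_j$ subtrees below $u$ are independent, and each has $\ell_j$ gates. We apply the inequality $(1+t)^N\le1+2tN$, valid for $0\le tN\le1$, within each subtree. This gives
$$|\Gamma_1|\le2\big\{\mathbb E_{P_u}(1+\beta_j^2)^{\sum_wX_w}-1\big\}\le2\{\exp(2\beta_j^2\ell_{j+1}p_j)-1\}\le\rho\,d^{-1+o(1)} .$$
With $t=\beta_j^2\beta_{j'}^2$ and two independent draws $X,\tilde X$ from $P_u$, it also gives
$$\mathbb E_{\eta,\eta'}\Gamma_1^2\le4\big\{\mathbb E(1+t)^{\sum_wX_w\tilde X_w}-1\big\}\le C\beta_j^2\beta_{j'}^2\,\ell_{j+1}p_j^2 .$$

Given the orders $j\le j'$, the two selected vertices are nested with probability $\ell_{j'+1}/\ell_m$. Using (4), (5) and $\theta_j^2\ell_{j+1}=1/(m^24^jB)$, we find
$$\mathbb E\Gamma^2\le\frac{C\rho^2}{m^2\ell_mM^2}\Big\{\frac{16^m}B+\tau^4\sum_{j\le j'}2^{j-j'}\Big\}\le\frac{C\rho^2\tau^4}{m\,\ell_mM^2}.$$

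Let $n\le\delta\sqrt{dm}/(\rho\tau^2)$ with $\delta\le1$. Then $n|\Gamma|\le d^{-1/2+o(1)}\le1$, so $(1+\Gamma)^n\le1+n\Gamma+n^2\Gamma^2$. The $\chi^2$-divergence of the mixture of the laws $P^{\otimes n}$ from $Q^{\otimes n}$ therefore satisfies
$$1+\chi^2=\{\mathbb E(1+\Gamma)^n\}^M\le\exp(Mn^2\mathbb E\Gamma^2)\le\exp(C\delta^2).$$
For $\delta$ small in terms of $\alpha$, every level $\alpha$ test has average power at most $\alpha+\frac12\sqrt{\chi^2}\le1/2$.

*Step 4: the alternatives are far from the null.* Let $P^\circ$ be $P$ with all coins made fair. By (4), the prior mean of $d_{TV}(P^\circ,Q)$ is at most $8\rho4^m/B=o(\rho\tau^2)$. Hence, with prior probability tending to one,
$$H^2(P^\circ,Q)\le d_{TV}(P^\circ,Q)=o(\rho\tau^2).\tag{6}$$

Let $U$ be the sum of $\beta_j^2X_w$ over all cuts and all gates $w$ below them. Under $P^\circ$, it is a sum of independent terms in $[0,\tau^2]$, one for each child of a cut vertex. Its mean is $\mu=\sum_{\rm cuts}\tau^2\nu_jp_j$.

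By (5), the prior mean of $\mu$ lies in $[\rho\tau^2,2\rho\tau^2]$, and each gadget contributes at most $\rho\tau^2d^{-1+o(1)}$. So $\rho\tau^2/2\le\mu\le3\rho\tau^2$ with prior probability tending to one. In that case $\mathbb EU^2\le\mu^2+\tau^2\mu\le4\tau^2\mu$.

Given the non-coin variables, the Hellinger affinity between $P$ and $P^\circ$ is at most $e^{-U/8}$. Thus
$$H^2(P,P^\circ)\ge\mathbb E(U/8-U^2/128)\ge\rho\tau^2/32.$$
By (6), $H(P,Q)\ge c\tau\sqrt\rho$ with prior probability tending to one. By Step 3, the power at some such $P$ is at most $1/2+o(1)<1-\alpha$. Taking $\tau=1/2$ and $\rho=C\varepsilon^2$ proves the first assertion.

For total variation, take $\rho=1$. By the Paley–Zygmund inequality, $U\ge\tau^2/4$ with probability at least $1/32$. On this event, keep a subset of the biased coins whose squared biases add up to some $U'\in[\tau^2/4,1]$. Let $1+\zeta$ be their density with respect to fair coins. Then $\|\zeta\|_2^2\ge U'$.

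The hypercontractive inequality $\|\zeta\|_4^2\le\sum_F3^{|F|}\hat\zeta(F)^2$ (O'Donnell, 2014, Chapter 9) gives $\|\zeta\|_4^2\le e^{3U'}-1\le20U'$. By Hölder's inequality,
$$\|\zeta\|_1\ge\|\zeta\|_2^3/\|\zeta\|_4^2\ge\tau/40.$$
Together with (6), this gives $d_{TV}(P,Q)\ge c\tau$. Taking $\tau=C\varepsilon$ proves the second assertion. ∎

**Proof of Theorem 3.3.** The family is sequential and has at most $2K_Q$ cells. Regard the state spaces at different times as disjoint. Write $p(x)$, $q(x)$ and $s(x)$ for the quantities of Section 2.1 at the context $x$.

Define $U=0$ at time $d$, and then backwards in time
$$U(x)=\min\{1,s(x)+PU(x)\},\qquad PU(x)=\sum_yP(y|x)U(y).$$
Put $S_t=(U-PU)(X_t)$, which lies in $[0,s(X_t)]$. Then $\tilde S=S$ and $\mathbb E_P[\sum_{t'\ge t}S_{t'}|X_t]=U(X_t)\le1$. Hence $\sigma=U(X_0)$ and $\mathbb E_PS^2\le2\sigma$. By Lemmas 2.1 and 2.2, it suffices to prove that $H^2(P,Q)\le C\sigma$.

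Let $\mathcal R=\{x:U(x)=1\}$, and let $\bar s$ equal $1$ on $\mathcal R$ and $s$ elsewhere. Iterating the definition of $U$ shows that $\sigma$ is the $P$-expectation of the sum of $\bar s(X_t)$ over $t<d$, up to and including the first visit to $\mathcal R$. Under $Q$, define
$$r_t={\rm I}[X_t\notin\mathcal R]\frac{P(X_{t+1}|X_t)}{Q(X_{t+1}|X_t)},\qquad \varphi_t=\mathbb E_Q[r_0\cdots r_{t-1}|X_t],\qquad \psi_t=\varphi_tr_t .$$
Then $\varphi_0=1$, $\varphi_t\le p(X_t)/q(X_t)$, and
$$\mathbb E_Q[\psi_t|X_{t+1},\ldots,X_d]=\varphi_{t+1},\qquad \sum_{t<d}\mathbb E_Q[\varphi_t\bar s(X_t)]\le\sigma.\tag{7}$$
Transitions that are impossible under $Q$ form visible cells, so
$$0\le\varphi_t-\mathbb E_Q[\psi_t|X_0,\ldots,X_t]\le\varphi_t\bar s(X_t).\tag{8}$$

Let $F(x)=\int_{1/2}^1(z-x)_+\,dz$, and put
$$\Psi(y,x)=F(y)-F(x)-F'(x)(y-x)=\int_x^y(y-z)\,{\rm I}[\tfrac12\le z\le1]\,dz .$$
We have $\Psi(xr,x)\le9x(\sqrt r-1)^2$. For $r\le4$, bounding the indicator by $1/z$ gives $\Psi(xr,x)\le x(r-1)^2$. For $r>4$, we use $\Psi(xr,x)\le x(r-1)/2$.

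Moreover, $\Psi(\psi_t,\varphi_t)=0$ unless $\max(\varphi_t,\psi_t)>1/2$, and in that case the transition is visible. Hence (7) gives
$$\sum_t\mathbb E_Q\Psi(\psi_t,\varphi_t)\le9\sigma.$$
Since $F\ge0$, $F(\varphi_0)=0$ and $|F'|\le1/2$, relations (7) and (8) also give
$$\sum_t\mathbb E_Q\Psi(\psi_t,\varphi_{t+1})=\sum_t\mathbb E_Q\{F(\psi_t)-F(\varphi_{t+1})\}\le\sum_t\mathbb E_Q\{F(\psi_t)-F(\varphi_t)\}\le10\sigma .$$

We now use a forward–backward martingale decomposition, an idea of Lyons and Zheng (1988). Fix a smooth function $G$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Both $\{G(y)-G(x)\}^2$ and $|G(y)-G(x)-G'(x)(y-x)|$ are at most $C\Psi(y,x)$. Write
$$G(\varphi_t)=\sum_{t'<t}\{G(\psi_{t'})-G(\varphi_{t'})\}-\sum_{t'<t}\{G(\psi_{t'})-G(\varphi_{t'+1})\}.$$
Center each term of the first sum given $X_0,\ldots,X_{t'}$, and each term of the second given $X_{t'+1},\ldots,X_d$. By (7), (8) and the two bounds on $\Psi$, the centering terms have total expected absolute value at most $C\sigma$. The centered terms are the increments of a forward martingale and of a backward martingale, each of variance at most $C\sigma$. The inequalities of Markov and Doob yield
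$$Q\big(\min_t\varphi_t\le1/2\big)\le C\sigma .$$

Finally, if $\varphi_t>1/2$, all cells at $X_t$ are visible, so $h_{t+1}\le\bar s(X_t)\le2\varphi_t\bar s(X_t)$. Applying Lemma B1 with $P$ and $Q$ interchanged, and using (7), we get
$$H^2(P,Q)\le12\Big\{Q\big(\min_t\varphi_t\le1/2\big)+2\sigma\Big\}\le C\sigma .\qquad∎$$
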